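\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\Cb}{\mathrm C_{\mathrm b}}
\newcommand{\Lone}{\mathrm L^1}
\newcommand{\LGA}{\Lone(G,A;\alpha)}
\newcommand{\Cstar}{\ensuremath{\mathrm C^\ast}}
\newcommand{\pt}{\mathbin{\widehat\otimes}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
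\numberwithin{equation}{section}

\begin{document}

\title[Amenable crossed product Banach algebras]{A characterisation of amenable crossed product Banach algebras of $\Lone$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact group $G$ act strongly continuously and isometrically on a non-zero Banach algebra $A$. We show that $\LGA$ is amenable if and only if both $G$ and $A$ are, and that its amenability constant then equals that of $A$. For \Cstar-dynamical systems, this equivalence was proposed by de Jeu, El Harti, and Pinto. More generally, the crossed product for an unconditional norm on $\Cc(G)$ is amenable precisely when $G$ and $A$ are amenable and the norm is equivalent to the $\Lone$-norm weighted by a positive character.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A locally compact group $G$ is amenable exactly when the Banach algebra $\Lone(G)$ is amenable. This is the theorem of Johnson and Ringrose \cite[Theorem~2.5]{Jo1}. When $G$ acts on a \Cstar-algebra $A$, the place of $\Lone(G)$ is taken by the twisted convolution algebra $\LGA$, whose enveloping \Cstar-algebra is $A\rtimes_\alpha G$. De Jeu, El Harti, and Pinto proposed in \cite[Section~3]{JEP1} that $\LGA$ should be amenable if and only if both $G$ and $A$ are.

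The earlier results with non-trivial action that we know of concern discrete groups. For a discrete amenable group $G$, the amenability of $\ell^1(G,A;\alpha)$ is proved in \cite{JEP1} for commutative or finite dimensional \Cstar-algebras, and in \cite{JEP2} for strongly amenable \Cstar-algebras. It is, in fact, known for isometric actions on all unital amenable Banach algebras: see Phillips \cite[Proposition~5.1]{Ph}, who draws on earlier literature. In the other direction, it is shown in \cite[Section~5]{JEP2} that a \Cstar-algebra $A$ is amenable whenever $\ell^1(G,A;\alpha)$ is, and the question whether $G$ must then be amenable is left open. For $A=\CC$ there is also a weighted theory. Gr{\o}nb{\ae}k \cite{Gr} characterised the amenable Beurling algebras, and White \cite{Wh} showed that their weights are equivalent to positive characters.

We prove the proposed equivalence for every locally compact group, every non-zero Banach algebra, and every strongly continuous isometric action. The amenability constant $\AM$ is determined at the same time (see Theorem~\ref{thm:main}):
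\[
\AM\bigl(\LGA\bigr)=
\begin{cases}
\AM(A)&\text{if $G$ is amenable},\\
\infty&\text{otherwise}.
\end{cases}
\]
We then replace the $\Lone$-norm with an arbitrary unconditional norm in the sense of Lafforgue \cite{La}. This class includes the norms of Beurling algebras, of weighted $\mathrm L^p$-algebras, and of the Sobolev algebras of groups with rapid decay. It turns out that no further amenable algebras arise. Such a crossed product is amenable if and only if $G$ and $A$ are amenable and the norm is equivalent to that of $\Lone(G,\chi)$ for a positive character $\chi$ (see Theorem~\ref{thm:unconditional}). As far as we know, this is new even for $A=\CC$.

The proofs use approximate diagonals, where \cite{JEP1,JEP2} use unitary groups. Sufficiency follows by smoothing an approximate diagonal of $A$ and averaging it over $G$. For $A=\CC$, this is a familiar way of producing approximate diagonals; compare Stokke \cite{St}.

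To see what is involved in necessity, suppose first that $G$ is discrete and that $A$ is unital. An approximate diagonal of $\ell^1(G,A;\alpha)$ consists of functions $m_i\colon G\times G\to A\pt A$, and these can be restricted to the pairs $(s,s^{-1})$. The functions $s\mapsto\norm{m_i(s,s^{-1})}$ are asymptotically invariant, and the sums $\sum_s(\id\otimes\alpha_s)m_i(s,s^{-1})$ form an approximate diagonal of $A$. For non-discrete $G$, two things go wrong. The pairs $(s,s^{-1})$ form a locally null set, and the elements of $A$ and $G$ are merely multipliers, with which the $m_i$ need not asymptotically commute. We therefore integrate over the strips $\{(s,t):st\in V\}$, and let the neighbourhood $V$ shrink only after passing to the limit in $i$. This gives a finitely additive measure on $G$. We do not need it to be invariant, because the infimum of its translates is invariant and can be shown to be non-zero.

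The same invariant measure is used for unconditional norms. There it locates probability densities of controlled norm in every non-empty open subset of $G$, which bounds the norm from above. The bound from below is an extension of White's theorem.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:local} carries out the localisation, for a class of norms that covers all our applications. The two main theorems are proved in Sections~\ref{sec:main} and~\ref{sec:uncond}. Section~\ref{sec:other} applies the results to the general crossed products of \cite{DJW}, and shows that the characterisation fails for saturated Fell bundles, already over $\ZZ$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a locally compact Hausdorff group with identity $e$, a fixed left Haar measure, and modular function $\Delta$. We write $\mathcal V$ for the set of compact symmetric neighbourhoods of $e$, directed by reverse inclusion. For $S\subset G$, put
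\[
P(S)=\Bigl\{p\in\Cc(G): p\geq0,\ \int p=1,\ \supp p\subset S\Bigr\}.
\]
Then $P(S)*P(T)\subset P(ST)$. A \emph{positive character} is a continuous homomorphism $\chi\colon G\to(0,\infty)$, and we write $\norm f_{1,\chi}=\int\abs{f(s)}\chi(s)\,ds$.

The group $G$ is \emph{amenable} if $\Cb(G)$ has a left invariant mean. This property passes to open subgroups. It is equivalent to Reiter's condition: for each compact $K\subset G$ and $\eps>0$, some $h\in P(G)$ satisfies
\begin{equation}\label{eq:reiter}
\int\abs{h(y^{-1}x)-h(x)}\,dx\leq\eps\qquad(y\in K).
\end{equation}
These facts can be found in \cite{Pi}.

For a Banach algebra $B$, the projective tensor product $B\pt B$ is a bimodule under $b\cdot(x\otimes y)=bx\otimes y$ and $(x\otimes y)\cdot b=x\otimes yb$. Let $\pi\colon B\pt B\to B$ be the product map. An \emph{approximate diagonal} is a net $(m_i)$ in $B\pt B$ with
\[
b\cdot m_i-m_i\cdot b\to0\quad\text{and}\quad\pi(m_i)b\to b\qquad(b\in B).
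\]
By \cite{Jo2}, $B$ is amenable if and only if it has a bounded approximate diagonal. The \emph{amenability constant} $\AM(B)$ is the infimum of the possible bounds, with $\inf\emptyset=\infty$.

Let $D$ be a dense subspace of $B$. Then $\AM(B)\leq C$ if and only if, for all finite $F\subset D$ and $\eps>0$, there is an $m$ with $\norm m\leq C+\eps$, $\norm{b\cdot m-m\cdot b}\leq\eps$, and $\norm{\pi(m)b-b}\leq\eps$ for $b\in F$. By approximating and rescaling, we see that an amenable $B$ has an approximate diagonal in the algebraic tensor product $D\otimes D$ that is bounded by $\AM(B)$. The projective norm of an element of $D\otimes D$ can be computed from its representations in $D\otimes D$.

From now on, $A$ is a \emph{non-zero} Banach algebra, and $\alpha$ is an action of $G$ by isometric automorphisms of $A$ such that $s\mapsto\alpha_s(a)$ is continuous for each $a\in A$. The space $\Cc(G,A)$ is an algebra under
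\[
(f*g)(r)=\int f(s)\alpha_s\bigl(g(s^{-1}r)\bigr)\,ds.
\]
With $\abs f(s)=\norm{f(s)}$, we have $\abs{f*g}\leq\abs f*\abs g$. The completion of $\Cc(G,A)$ in the norm $\norm f_1=\int\abs f$ is $\LGA$.

For $a\in A$ and $x\in G$, the formulas
\begin{align*}
(af)(s)&=af(s),&(\delta_xf)(s)&=\alpha_x\bigl(f(x^{-1}s)\bigr),\\
(fa)(s)&=f(s)\alpha_s(a),&(f\delta_x)(s)&=\Delta(x)^{-1}f(sx^{-1})
\end{align*}
define multipliers (double centralisers) of $\Cc(G,A)$ and of $\LGA$. They satisfy $\delta_x\delta_y=\delta_{xy}$ and $\delta_xa=\alpha_x(a)\delta_x$. On $\LGA$, both actions of $a$ have norm at most $\norm a$, both actions of $G$ are isometric and strongly continuous, and
\begin{equation}\label{eq:integrated}
f*g=\int f(y)\delta_y\,g\,dy,\qquad g*f=\int g\,f(y)\delta_y\,dy
\end{equation}
for $f\in\Cc(G,A)$. Multipliers act on tensors just as algebra elements do.

All this applies also to the unitisation $A^\#=A\oplus_1\CC$. The algebra $\Cc(G,A^\#)$ contains $\Cc(G)$ as a subalgebra and $\Cc(G,A)$ as an ideal. For $a\in A$ and compact $K\subset G$, put
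\[
\eta_K(a)=\sup_{s\in K}\norm{\alpha_s(a)-a}.
\]
If $p\in P(K)$, then $ap$ and $pa$ belong to $\Cc(G,A)$, and
\begin{equation}\label{eq:ap}
\norm{ap-pa}_1\leq\eta_K(a).
\end{equation}

\begin{remark}
An action with $\sup_s\norm{\alpha_s}<\infty$ is isometric for the equivalent algebra norm $a\mapsto\sup_s\norm{\alpha_s(a)}$. Apart from the values of the constants, our results therefore hold for all uniformly bounded actions.
\end{remark}

\section{Localisation of approximate diagonals}\label{sec:local}

Here we derive the amenability of $G$ and $A$ from that of a completion of $\Cc(G,A)$. Only the following property of the norm is needed.

\begin{definition}\label{def:admissible}
A submultiplicative norm $\norm\cdot_B$ on $\Cc(G,A)$, with completion $B$, is \emph{admissible} if for each compact $K\subset G$ there is a constant $c_K$ such that
\[
\int_K\abs f*\abs g=\iint 1_K(st)\,\abs f(s)\,\abs g(t)\,dt\,ds\leq c_K\norm f_B\norm g_B
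\]
for all $f,g\in\Cc(G,A)$.
\end{definition}

If $\norm\cdot_B\geq\norm\cdot_1$, then one can take $c_K=1$. For every admissible norm and compact $K$, the seminorm $f\mapsto\int_K\abs f$ is continuous. Indeed, fix $V\in\mathcal V$ and $g$ with $\abs g\geq1$ on $K^{-1}V$; then $\abs f*\abs g\geq\int_K\abs f$ on $V$.

Fix an admissible norm. We regard $m=\sum_kf_k\otimes g_k$ in $\Cc(G,A)\otimes\Cc(G,A)$ as the $A\pt A$-valued function $m(s,t)=\sum_kf_k(s)\otimes g_k(t)$. For Borel $S\subset G$ and compact $K\subset G$, define
\begin{align*}
[m]_{S,K}&=\iint1_S(s)1_K(st)\norm{m(s,t)}\,dt\,ds,\\
\Theta_K(m)&=\iint1_K(st)\,(\id\otimes\alpha_s)m(s,t)\,dt\,ds\in A\pt A.
\end{align*}
Each $[\,\cdot\,]_{S,K}$ is a seminorm.

\begin{lemma}\label{lem:rules}
Let $a\in A$ and $x\in G$, and let $c\in\Cc(G,A^\#)$ have its support in a compact set $W$. Then:
\begin{enumerate}
\item $[m]_{S,K}\leq c_K\norm m_{B\pt B}$;
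\item $[\delta_x\cdot m]_{xS,xK}=[m]_{S,K}$;
\item $[m\cdot c]_{S,K}\leq\norm c_1[m]_{S,KW^{-1}}$ and $[c\cdot m]_{G,K}\leq\norm c_1[m]_{G,W^{-1}K}$;
\item $\norm{\Theta_K(m)}\leq[m]_{G,K}$ and $\pi(\Theta_K(m))=\int_K\pi(m)(r)\,dr$;
\item $\Theta_K(a\cdot m)=a\cdot\Theta_K(m)$ and
\[
\norm{\Theta_K(m\cdot a)-\Theta_K(m)\cdot a}\leq\eta_K(a)[m]_{G,K}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\norm{m(s,t)}\leq\sum_k\abs{f_k}(s)\abs{g_k}(t)$. For (2), note that $(\delta_x\cdot m)(s,t)=(\alpha_x\otimes\id)m(x^{-1}s,t)$, and that $\alpha_x\otimes\id$ is an isometry. For (3), we have
\begin{align*}
\norm{(m\cdot c)(s,t)}&\leq\int\norm{m(s,r)}\,\abs c(r^{-1}t)\,dr,\\
\norm{(c\cdot m)(s,t)}&\leq\int\abs c(y)\,\norm{m(y^{-1}s,t)}\,dy.
\end{align*}
Integrate, substituting $t=ry$ in the first case and $s=yr$ in the second. For $y\in W$, the condition $sry\in K$ forces $sr\in KW^{-1}$, and $yrt\in K$ forces $rt\in W^{-1}K$. This gives (3). The inequality in (4) is clear, and the equality results from the substitution $r=st$. Finally, replacing $m$ with $a\cdot m$ multiplies the integrand of $\Theta_K$ by $a$ on the left, and replacing it with $m\cdot a$ multiplies that integrand by $\alpha_{st}(a)$ on the right. This gives (5).
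\end{proof}

For the rest of this section, suppose that $B$ is amenable. Let $(m_i)$ be an approximate diagonal in $\Cc(G,A)\otimes\Cc(G,A)$ that is bounded by $\AM(B)$. Limits over $i$ are taken along a fixed ultrafilter containing the tails of the index set. By Lemma~\ref{lem:rules}(1),
\begin{equation}\label{eq:central}
\lim_i\,[c\cdot m_i-m_i\cdot c]_{S,K}=0\qquad(c\in\Cc(G,A))
\end{equation}
for all $S$ and $K$. Put
\begin{equation}\label{eq:mu}
\mu_K(S)=\lim_i\,[m_i]_{S,K},\qquad\mu(S)=\inf_{V\in\mathcal V}\mu_V(S).
\end{equation}
Each $\mu_K$ is a positive finitely additive measure on the Borel sets, with $\mu_K(G)\leq c_K\AM(B)$. Since $\mu_K$ increases with $K$, the infimum is a limit along $\mathcal V$. Hence $\mu$ is finitely additive as well.

\begin{proposition}\label{prop:A}
The algebra $A$ is amenable, and $\AM(A)\leq\mu(G)$.
\end{proposition}

\begin{proof}
Take $V\in\mathcal V$ and $p\in P(V)$. Put $K=V^2$, $q=p*p\in P(K)$, $\gamma=\mu_{V^4}(G)$, and
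\[
n_i=p\cdot m_i\cdot p,\qquad M_i=\Theta_K(n_i).
\]
Parts (3) and (4) of Lemma~\ref{lem:rules} give
\begin{equation}\label{eq:A1}
\lim_i\norm{M_i}\leq\lim_i\,[n_i]_{G,K}\leq\gamma.
\end{equation}
For $a\in A$, we have
\begin{align*}
a\cdot n_i-m_i\cdot(aq)&=\bigl((ap)\cdot m_i-m_i\cdot(ap)\bigr)\cdot p,\\
n_i\cdot a-m_i\cdot(qa)&=p\cdot\bigl(m_i\cdot(pa)-(pa)\cdot m_i\bigr)\\
&\qquad+\bigl((qa)\cdot m_i-m_i\cdot(qa)\bigr).
\end{align*}
Since $ap$, $pa$, and $qa$ lie in $\Cc(G,A)$, both expressions tend to zero in $[\,\cdot\,]_{G,K}$, by \eqref{eq:central} and Lemma~\ref{lem:rules}(3). Using \eqref{eq:ap}, we obtain
\[
\lim_i\,[a\cdot n_i-n_i\cdot a]_{G,K}=\lim_i\,[m_i\cdot(aq-qa)]_{G,K}\leq\gamma\,\eta_K(a).
\]
Lemma~\ref{lem:rules}(5) now yields
\begin{equation}\label{eq:A2}
\lim_i\norm{a\cdot M_i-M_i\cdot a}\leq2\gamma\,\eta_K(a).
\end{equation}

Next, $\Theta_K(n_i\cdot a)-\Theta_K(m_i\cdot(qa))\to0$. Integration over $K$ is continuous for $\norm\cdot_B$, so
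\[
\pi\bigl(\Theta_K(m_i\cdot(qa))\bigr)=\int_K\pi(m_i)*(qa)\longrightarrow\int q(r)\alpha_r(a)\,dr.
\]
This limit is within $\eta_K(a)$ of $a$. By Lemma~\ref{lem:rules}(5) again,
\begin{equation}\label{eq:A3}
\lim_i\norm{\pi(M_i)a-a}\leq(\gamma+1)\eta_K(a).
\end{equation}
As $V$ shrinks, $\gamma\to\mu(G)$ and $\eta_K(a)\to0$. Given finitely many elements of $A$, we can thus choose first $V$ and then $i$ in \eqref{eq:A1}--\eqref{eq:A3} to meet the criterion for $\AM(A)\leq\mu(G)$ from Section~\ref{sec:prelim}.
\end{proof}

\begin{proposition}\label{prop:G}
There is a left invariant finitely additive probability measure $\nu$ on the Borel subsets of $G$ with $\nu\leq\mu$. In particular, $G$ is amenable.
\end{proposition}

\begin{proof}
Take $a\in A$ with $\norm a=1$, $V\in\mathcal V$, and $p\in P(V)$. Put $c=ap$, so that $\norm c_1=1$. Define a finitely additive measure by $\rho(S)=\lim_i\,[c\cdot m_i]_{S,V}$. By \eqref{eq:central} and Lemma~\ref{lem:rules}(4),
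\[
\rho(G)=\lim_i\,[m_i\cdot c]_{G,V}\geq\lim_i\Bigl\lVert\int_V\pi(m_i)*c\Bigr\rVert=\Bigl\lVert\int_Vc\Bigr\rVert=1.
\]
For $x\in G$, the function $\delta_xc\in\Cc(G,A)$ is supported in $xV$. Applying Lemma~\ref{lem:rules}(2), then \eqref{eq:central}, and then Lemma~\ref{lem:rules}(3), we find
\[
\rho(S)=\lim_i\,[(\delta_xc)\cdot m_i]_{xS,xV}=\lim_i\,[m_i\cdot(\delta_xc)]_{xS,xV}\leq\mu_{xV^2x^{-1}}(xS).
\]
Hence, if $S_1,\dots,S_n$ is a Borel partition of $G$ and $x_1,\dots,x_n\in G$, then $1\leq\sum_j\mu_{x_jV^2x_j^{-1}}(x_jS_j)$. Letting $V$ shrink gives
\begin{equation}\label{eq:partition}
1\leq\sum_j\mu(x_jS_j).
\end{equation}

For a Borel set $S$, let $\nu_0(S)$ be the infimum of $\sum_j\mu(x_jS_j)$ over all finite Borel partitions $(S_j)$ of $S$ and all choices of $x_j\in G$. Then $\nu_0$ is left invariant and $\nu_0\leq\mu$. It is also finitely additive. For disjoint $S$ and $T$, joining partitions gives $\nu_0(S\cup T)\leq\nu_0(S)+\nu_0(T)$, and intersecting a partition of $S\cup T$ with $S$ and with $T$ gives the reverse inequality. By \eqref{eq:partition}, $\nu_0(G)\geq1$, so $\nu=\nu_0/\nu_0(G)$ is as required. Integration against $\nu$ is a left invariant mean on $\Cb(G)$.
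\end{proof}

\section{Amenability of $\LGA$}\label{sec:main}

The other half of the first main theorem is the following construction.

\begin{proposition}\label{prop:sufficient}
If $G$ and $A$ are amenable, then
\[
\AM(\LGA)\leq\AM(A).
\]
\end{proposition}

\begin{proof}
Write $L=\LGA$ and $C=\AM(A)$. For $M=\sum_ka_k\otimes b_k$ in $A\otimes A$ and $p,q\in\Cc(G,A^\#)$, put $pMq=\sum_kpa_k\otimes b_kq\in L\otimes L$. Then $\norm{pMq}\leq\norm p_1\norm M\norm q_1$.

Let $(M_j)$ be an approximate diagonal in $A\otimes A$ that is bounded by $C$, and choose $p_V\in P(V)$ for $V\in\mathcal V$. For $\lambda=(V,j)$ in the product directed set, put $n_\lambda=p_VM_jp_V$. Then $\norm{n_\lambda}\leq C$. Omitting the indices, we have
\[
a\cdot n-n\cdot a=(ap-pa)Mp+p(a\cdot M-M\cdot a)p+pM(ap-pa)
\]
for $a\in A$, and
\[
\norm{\pi(n)*f-f}_1\leq(C+1)\norm{p*f-f}_1+\norm{\pi(M)f-f}_1
\]
for $f\in L$. Now $p_V*f\to f$ and $\pi(M_j)f\to f$, as one sees first for $f\in\Cc(G,A)$. Together with \eqref{eq:ap}, this gives
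\begin{equation}\label{eq:n}
a\cdot n_\lambda-n_\lambda\cdot a\to0,\qquad\pi(n_\lambda)*f\to f.
\end{equation}
As the net is bounded, the convergence is uniform for $a$ and $f$ in compact subsets of $A$ and $L$.

Let $F\subset\Cc(G,A)$ be finite, let $K$ be a compact set containing the supports of its elements, and let $\eps>0$. Choose $h\in P(G)$ as in \eqref{eq:reiter}, and form the Bochner integral
\[
m_\lambda=\int h(x)\,\delta_x\cdot n_\lambda\cdot\delta_{x^{-1}}\,dx\in L\pt L.
\]
Then $\norm{m_\lambda}\leq C$. Conjugation by $\delta_y$ replaces $h(x)$ with $h(y^{-1}x)$, so
\[
\norm{\delta_y\cdot m_\lambda-m_\lambda\cdot\delta_y}\leq C\eps\qquad(y\in K).
\]
Furthermore,
\begin{align*}
\norm{a\cdot m_\lambda-m_\lambda\cdot a}&\leq\sup_{x\in\supp h}\norm{\alpha_{x^{-1}}(a)\cdot n_\lambda-n_\lambda\cdot\alpha_{x^{-1}}(a)},\\
\norm{\pi(m_\lambda)*f-f}_1&\leq\sup_{x\in\supp h}\norm{\pi(n_\lambda)*(\delta_{x^{-1}}f)-\delta_{x^{-1}}f}_1.
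\end{align*}
By \eqref{eq:n}, both quantities tend to zero, the first one uniformly for $a$ in compact sets. For $f\in F$, equation \eqref{eq:integrated} gives
\begin{align*}
f\cdot m_\lambda-m_\lambda\cdot f&=\int f(y)\cdot(\delta_y\cdot m_\lambda-m_\lambda\cdot\delta_y)\,dy\\
&\qquad+\int\bigl(f(y)\cdot m_\lambda-m_\lambda\cdot f(y)\bigr)\cdot\delta_y\,dy.
\end{align*}
Therefore $\limsup_\lambda\norm{f\cdot m_\lambda-m_\lambda\cdot f}\leq C\eps\norm f_1$. Since $F$ and $\eps$ were arbitrary, $\AM(L)\leq C$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a strongly continuous isometric action of a locally compact group $G$ on a non-zero Banach algebra $A$. Then $\LGA$ is amenable if and only if both $G$ and $A$ are amenable. In that case,
\[
\AM(\LGA)=\AM(A).
\]
\end{theorem}

\begin{proof}
The $\Lone$-norm is admissible with $c_K=1$. If $\LGA$ is amenable, then $G$ is amenable by Proposition~\ref{prop:G}, and Proposition~\ref{prop:A} gives $\AM(A)\leq\mu(G)\leq\AM(\LGA)$. The rest is Proposition~\ref{prop:sufficient}.
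\end{proof}

An amenable \Cstar-algebra is nuclear by \cite{Co}, and a non-zero nuclear \Cstar-algebra has amenability constant $1$ by \cite{Ha}. We thus obtain the statement proposed in \cite{JEP1}, with the smallest possible constant.

\begin{corollary}\label{cor:cstar}
Let $(A,G,\alpha)$ be a \Cstar-dynamical system with $A\neq\{0\}$. Then $\LGA$ is amenable if and only if $G$ is amenable and $A$ is nuclear. Its amenability constant is then $1$.
\end{corollary}

In particular, the question in \cite[Section~5]{JEP2} about the amenability of $G$ has a positive answer. If a non-amenable discrete group acts amenably on a non-empty compact space $X$, then $\ell^1(G,\mathrm C(X);\alpha)$ is not amenable, although its enveloping \Cstar-algebra is.

\section{Amenability of unconditional completions}\label{sec:uncond}

Following \cite{La}, we call a norm $N$ on $\Cc(G)$ \emph{unconditional} if it is submultiplicative for convolution and if $\abs f\leq\abs g$ implies $N(f)\leq N(g)$. We let $B_N(G,A;\alpha)$ be the completion of $\Cc(G,A)$ in the submultiplicative norm $f\mapsto N(\abs f)$. Translations are not assumed to be bounded for $N$. Note that, by monotonicity, uniform convergence with supports in a fixed compact set implies convergence in $N$.

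\begin{lemma}\label{lem:local}
Let $N$ be unconditional. For each compact $K\subset G$, there is a constant $c_K$ with $\int_K\abs f\leq c_KN(f)$ for $f\in\Cc(G)$. Consequently, the norm of $B_N(G,A;\alpha)$ is admissible.
\end{lemma}

\begin{proof}
Take $p\in P(G)$, and a non-negative $k\in\Cc(G)$ with $k\geq\norm p_\infty$ on $K^{-1}\supp p$. Then $\abs f*k\geq(\int_K\abs f)\,p$, so we can take $c_K=N(k)/N(p)$. Admissibility follows by applying the inequality to $\abs f*\abs g$.
\end{proof}

For the norms of Beurling algebras, the next result is White's theorem \cite{Wh}. The first step of its proof is a locally compact counterpart of one direction of the non-symmetric Kesten criterion of Dougall and Sharp \cite{DS}. The idea of obtaining a character by applying an invariant mean to logarithms comes from this earlier work.

\begin{proposition}\label{prop:character}
If $G$ is amenable and $N$ is unconditional, then there is a positive character $\chi$ with $\norm f_{1,\chi}\leq N(f)$ for all $f\in\Cc(G)$.
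\end{proposition}

\begin{proof}
Let $\mathcal S$ be the convex set of all $f\in\Cc(G)$ with $f\geq0$ and $N(f)<1$.

\emph{Step 1: one function.} Take $V\in\mathcal V$, let $H=\bigcup_nV^n$ be the open subgroup that it generates, and let $X_H$ be the real vector space of continuous homomorphisms $H\to\RR$. We claim that, for each $f\in\mathcal S$ supported in $H$, there is a $\xi\in X_H$ with $\int_Hf\exp\xi<1$.

Choose $g\in\mathcal S$, supported in $H$, such that $g>0$ on $V$ and $g\geq(1+\eps)f$ for some $\eps>0$. It suffices to achieve $\int_Hg\exp\xi\leq1$. The convolution powers of $g$ satisfy
\[
g^{*(n+1)}(x)\leq\norm g_\infty\int_{x(\supp g)^{-1}}g^{*n}.
\]
Since $N(g^{*n})\leq N(g)^n$, Lemma~\ref{lem:local} shows that $h=\sum_{n\geq1}g^{*n}$ converges uniformly on compact sets. So $h$ is continuous, and $g*h\leq h$. Since $g^{*n}>0$ on $V^n$, we have $h>0$ on $H$.

Fix $n$ with $V\supp g\subset V^n$. For $s\in V$, we have
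\[
\abs{\delta_sg-g}\leq\theta(s)g^{*n},\quad\text{where}\quad\theta(s)=\frac{\norm{\delta_sg-g}_\infty}{\min_{V^n}g^{*n}},
\]
and $\theta(s)\to0$ as $s\to e$. Convolving on the right with the powers of $g$ and summing, we obtain $\abs{h(s^{-1}x)-h(x)}\leq\theta(s)h(x)$. For $s,x\in H$, put
\[
b_s(x)=\log h(s^{-1}x)-\log h(x).
\]
Then $b_{st}(x)=b_s(x)+b_t(s^{-1}x)$. For $s\in V$ we have $b_s\leq\theta(s)$, and therefore also $b_s(x)=-b_{s^{-1}}(s^{-1}x)\geq-\theta(s^{-1})$. The cocycle identity now shows that every $b_s$ is bounded, and that $s\mapsto b_s$ is norm continuous from $H$ into $\Cb(H)$.

Let $\mathfrak m$ be a left invariant mean on $\Cb(H)$. Then $\xi(s)=\mathfrak m(b_s)$ defines an element of $X_H$. By Jensen's inequality, $\exp\xi(s)\leq\mathfrak m(\exp b_s)$. Using a Bochner integral in $\Cb(H)$, we conclude that
\[
\int_Hg\exp\xi\leq\mathfrak m\Bigl(\int_Hg(s)\exp b_s\,ds\Bigr)=\mathfrak m\Bigl(\frac{g*h}h\Bigr)\leq1.
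\]

\emph{Step 2: finitely many functions.} Let $F=\{f_1,\dots,f_n\}\subset\mathcal S$. Choose $V\in\mathcal V$ containing their supports, and write $H_F$ for the subgroup that it generates. The set
\[
\Bigl\{y\in\RR^n:\text{for some $\xi\in X_{H_F}$, }y_j>\int_{H_F}f_j\exp\xi\text{ for all $j$}\Bigr\}
\]
is non-empty, open, convex, and stable under adding non-negative vectors. If it did not contain $(1,\dots,1)$, separation would give $t_j\geq0$ with sum $1$ such that $\int_{H_F}(\sum_jt_jf_j)\exp\xi\geq1$ for all $\xi$. This contradicts Step~1. Hence some $\xi_F\in X_{H_F}$ satisfies $\int_{H_F}f\exp\xi_F<1$ for all $f\in F$.

\emph{Step 3: all functions.} Direct the finite subsets of $\mathcal S$ by inclusion, and take an ultrafilter containing the tails. For $f\in\Cc(G)$, put
\[
\tau(f)=\lim_F\int_{H_F}f\exp\xi_F.
\]
If $r>N(f)$, then eventually $\abs f/r\in F$. For such $F$, the support of $f$ lies in $H_F$ and the integral has modulus at most $r$. Thus $\tau$ is a positive multiplicative linear functional with $\abs{\tau(f)}\leq N(f)$.

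Fix $p\in P(G)$, and put $p^\ast(s)=\Delta(s)^{-1}p(s^{-1})$. For large $F$, we have $\int p^\ast\exp\xi_F=\int p\exp(-\xi_F)$. The Cauchy--Schwarz inequality then gives $\tau(p)\tau(p^\ast)\geq1$, so $\tau(p)>0$. Being positive, $\tau$ is a Radon measure. Hence $\chi(x)=\tau(\delta_xp)/\tau(p)$ is continuous and non-negative, and Fubini's theorem gives
\[
\tau(f)=\frac{\tau(f*p)}{\tau(p)}=\int f(x)\chi(x)\,dx.
\]
The multiplicativity of $\tau$ and the continuity of $\chi$ imply $\chi(xy)=\chi(x)\chi(y)$. Since $\chi(e)=1$, the function $\chi$ is a positive character, and $\norm f_{1,\chi}=\tau(\abs f)\leq N(f)$.
\end{proof}

\begin{theorem}\label{thm:unconditional}
Let $\alpha$ be a strongly continuous isometric action of a locally compact group $G$ on a non-zero Banach algebra $A$, and let $N$ be an unconditional norm on $\Cc(G)$. The following are equivalent:
\begin{enumerate}
\item $B_N(G,A;\alpha)$ is amenable;
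\item $G$ and $A$ are amenable, and $N$ is equivalent to $\norm\cdot_{1,\chi}$ for some positive character $\chi$.
\end{enumerate}
In that case, $B_N(G,A;\alpha)$ is isomorphic to $\LGA$. If $C$ is the amenability constant of $B_N(G,A;\alpha)$, then $\AM(A)\leq C$, and $\chi$ can be chosen such that
\begin{equation}\label{eq:rigid}
\norm f_{1,\chi}\leq N(f)\leq C^3\norm f_{1,\chi}\qquad(f\in\Cc(G)).
\end{equation}
\end{theorem}

\begin{proof}
Pointwise multiplication by a positive character is an automorphism of $\Cc(G,A)$. Under (2), it extends to an isomorphism of $B=B_N(G,A;\alpha)$ onto $\LGA$, so (1) follows from Theorem~\ref{thm:main}.

Assume (1). By Lemma~\ref{lem:local} and Proposition~\ref{prop:G}, $G$ is amenable. Take $\chi$ from Proposition~\ref{prop:character}. Replacing $N$ with $f\mapsto N(f/\chi)$ changes $B$ by an isometric isomorphism, so we may assume that $\norm\cdot_1\leq N$. We apply Section~\ref{sec:local} to this normalised algebra, with $c_K=1$, and use its notation. Proposition~\ref{prop:A} gives $\AM(A)\leq C$. It remains to show that $N\leq C^3\norm\cdot_1$.

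For a non-empty open set $O\subset G$, put $w(O)=\inf\{N(p):p\in P(O)\}$. If $K\subset O$ is compact, then
\begin{equation}\label{eq:w}
w(O)\int_K\abs g\leq N(g)\qquad(g\in\Cc(G)).
\end{equation}
To see this when the integral is non-zero, multiply $\abs g$ by a continuous function with values in $[0,1]$ that equals $1$ on $K$ and is supported in $O$, and normalise.

Let $U$ be an open neighbourhood of $e$, and take $V\in\mathcal V$ with $V^2\subset U$. Let $f,g\in\Cc(G)$ be non-negative. By \eqref{eq:w}, $w(U)\int_Vf*g\leq N(f)N(g)$. It follows that $w(U)[m_i]_{G,V}\leq C$ for all $i$. As $\mu_V(G)\geq\nu(G)=1$, we have
\begin{equation}\label{eq:wU}
w(U)\leq C.
\end{equation}

To obtain a bound away from $e$, put
\[
u(s)=w(s^{-1}U),\qquad v(s)=w(Us).
\]
For fixed $p$, the conditions $\supp p\subset s^{-1}U$ and $\supp p\subset Us$ are open in $s$. So $u$ and $v$ are upper semicontinuous, and hence Borel. By \eqref{eq:w}, $u(s)\int_{s^{-1}V}g\leq N(g)$, and therefore
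\[
\iint1_V(st)u(s)f(s)g(t)\,dt\,ds\leq\norm f_1N(g)\leq N(f)N(g).
\]
If $s\in Vt^{-1}$, then $Vt^{-1}\subset V^2s\subset Us$, so $v(s)\int_{Vt^{-1}}f\leq N(f)$. Hence $\int_{Vt^{-1}}v(s)f(s)\,ds\leq N(f)$ for every $t$, and
\[
\iint1_V(st)v(s)f(s)g(t)\,ds\,dt\leq N(f)\norm g_1\leq N(f)N(g).
\]
Let $\varphi$ be either of the bounded functions $u'=\min(u,3C)$ and $v'=\min(v,3C)$. Approximating $\varphi$ uniformly by simple functions in \eqref{eq:mu}, and using the last two estimates, we get
\[
\int\varphi\,d\nu\leq\int\varphi\,d\mu_V=\lim_i\iint1_V(st)\varphi(s)\norm{m_i(s,t)}\,dt\,ds\leq C.
\]

Let $x\in G$. The invariance of $\nu$ gives $\int\bigl(v'(s)+u'(x^{-1}s)\bigr)\,d\nu(s)\leq2C$. For $0<\eps<C$, the integrand is therefore less than $2C+\eps$ at some point $s$. Neither truncation is active there, so $v(s)+u(x^{-1}s)<2C+\eps$. Since $P(Us)*P(s^{-1}xU)\subset P(UxU)$, it follows that
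\[
w(UxU)\leq v(s)\,u(x^{-1}s)\leq(C+\eps/2)^2.
\]
As $\eps$, $x$, and $U$ were arbitrary,
\begin{equation}\label{eq:wO}
w(O)\leq C^2\quad\text{for every non-empty open $O\subset G$}.
\end{equation}

Let $q\in P(G)$, $x\in G$, and $\eps>0$. For each open neighbourhood $O$ of $x$, use \eqref{eq:wO} to choose $p_O\in P(O)$ with $N(p_O)\leq C^2+\eps$. As $O$ shrinks, $p_O*q\to\delta_xq$ uniformly, with supports eventually in a fixed compact set. Hence $N(\delta_xq)\leq C^2N(q)$. The map $x\mapsto\delta_xq$ is continuous for $N$, and $f*q=\int f(x)\delta_xq\,dx$, so
\[
N(f*q)\leq C^2N(q)\norm f_1\qquad(f\in\Cc(G)).
\]
By \eqref{eq:wU}, we can let the support of $q$ shrink to $e$ while $N(q)\leq C+\eps$. Then $f*q\to f$ in $N$, and we arrive at $N(f)\leq C^3\norm f_1$.
\end{proof}

We do not claim that the exponent $3$ in \eqref{eq:rigid} is optimal. The estimate does show that amenability constant $1$ forces $N=\norm\cdot_{1,\chi}$.

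A \emph{weight} is a submultiplicative Borel function $\omega\colon G\to(0,\infty)$ that is bounded on compact sets. For $N(f)=\int\abs{f(s)}\omega(s)\,ds$, the algebra $B_N(G,A;\alpha)$ is the generalised Beurling algebra $\Lone(G,A,\omega;\alpha)$ of \cite{JMW}. The case $A=\CC$ of the following is due to Gr{\o}nb{\ae}k \cite{Gr}.

\begin{corollary}\label{cor:beurling}
The algebra $\Lone(G,A,\omega;\alpha)$ is amenable if and only if $G$ and $A$ are amenable and $\sup_s\omega(s)\omega(s^{-1})<\infty$.
\end{corollary}

\begin{proof}
If the algebra is amenable, then so are $G$ and $A$, and \eqref{eq:rigid} gives $\omega\leq C^3\chi$ locally almost everywhere. Every element of $G$ is a product of two points where this holds. So $\omega\leq C^6\chi$ everywhere, and $\omega(s)\omega(s^{-1})\leq C^{12}$.

Conversely, suppose that $G$ and $A$ are amenable and $\omega(s)\omega(s^{-1})\leq R$ for all $s$. Proposition~\ref{prop:character} gives a positive character with $\chi\leq\omega$ locally almost everywhere. Then also $\omega(s)\leq R/\omega(s^{-1})\leq R\chi(s)$ locally almost everywhere, and Theorem~\ref{thm:unconditional} applies.
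\end{proof}

\section{Other crossed products}\label{sec:other}

Let $\mathcal R$ be a non-empty class of continuous covariant representations $(\rho,U)$ of $(A,G,\alpha)$ on non-zero Banach spaces. Suppose that $\mathcal R$ is uniformly bounded, which means that $\sup_{\mathcal R}\norm\rho<\infty$ and that $\omega_{\mathcal R}(s)=\sup_{\mathcal R}\norm{U_s}$ is bounded on compact sets. The crossed product $(A\rtimes_\alpha G)^{\mathcal R}$ of \cite{DJW} is the Hausdorff completion of $\Cc(G,A)$ in the seminorm
\[
\sigma_{\mathcal R}(f)=\sup_{\mathcal R}\Bigl\lVert\int\rho(f(s))U_s\,ds\Bigr\rVert.
\]
In \cite[Section~3]{JEP1}, the problem is raised of finding assumptions on $\mathcal R$ under which its amenability is equivalent to that of $G$ and $A$. Our results supply such assumptions.

\begin{corollary}\label{cor:R}
Let $\mathcal R$ be as above.
\begin{enumerate}
\item If $G$ and $A$ are amenable and $\sup_s\omega_{\mathcal R}(s)\omega_{\mathcal R}(s^{-1})<\infty$, then $(A\rtimes_\alpha G)^{\mathcal R}$ is amenable.
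\item If $(A\rtimes_\alpha G)^{\mathcal R}$ is amenable and $\sigma_{\mathcal R}$ is an admissible norm, then $G$ and $A$ are amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\omega_{\mathcal R}$ is a lower semicontinuous weight. The identity on $\Cc(G,A)$ induces a bounded homomorphism with dense range from $\Lone(G,A,\omega_{\mathcal R};\alpha)$ into the crossed product. Such a map preserves bounded approximate diagonals, so (1) follows from Corollary~\ref{cor:beurling}. Part (2) is contained in Propositions~\ref{prop:A} and~\ref{prop:G}.
\end{proof}

For discrete $G$, the Cauchy--Schwarz inequality shows that $\sigma_{\mathcal R}$ is admissible as soon as it dominates a positive multiple of $(\sum_s\norm{f(s)}^2)^{1/2}$. Neither hypothesis on $\mathcal R$ can simply be omitted. For (1), consider the non-amenable Beurling algebra on $\ZZ$ with weight $1+\abs n$. For (2), consider the \Cstar-crossed product $c_0(G)\rtimes G\cong\mathcal K(\ell^2(G))$, which is amenable for every discrete group $G$.

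One might finally hope that Corollary~\ref{cor:cstar} extends from actions to saturated Fell bundles. It does not. The obstruction is similar in spirit to the one found in \cite{GJW} for compact operators on certain direct sums of Banach spaces.

\begin{proposition}
There is a saturated Fell bundle $(B_j)_{j\in\ZZ}$ with unit fibre $B_0\cong\mathcal K(\ell^2)\oplus c_0$ whose $\ell^1$-algebra is not amenable.
\end{proposition}

\begin{proof}
Let $H=\bigoplus_{k\in\ZZ}H_k$, where $H_0$ has an orthonormal basis $(e_n)_{n\geq1}$, and where $H_k$ is spanned by a unit vector $\zeta_k$ for $k\neq0$. Let $B_j$ consist of the compact operators that map each $H_k$ into $H_{k+j}$. This is a Fell bundle with the stated unit fibre. It is saturated, because $B_{j+l}$ is the closed span of the rank one operators $H_k\to H_{k+j+l}$, and these factor through $H_{k+l}$. Its $\ell^1$-algebra $B$ consists of the sums $x=\sum_jx_j$ with $x_j\in B_j$ and $\norm x_1=\sum_j\norm{x_j}<\infty$. It is dense in $\mathcal K(H)$.

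Suppose that $(m_i)$ is an approximate diagonal for $B$ with bound $C$. For a bounded operator $T$ on $H$, apply the map $x\otimes y\mapsto xTy$ to $m_i$, and let $E(T)$ be the weak operator limit along a fixed ultrafilter containing the tails. Then $E$ is linear and $E(1)=1$. Each $E(T)$ commutes with $B$, and is therefore a scalar.

Let $Q$ be the projection onto $H_0$. For $x,y\in B$, we have
\[
\sum_{k\neq0}\abs{\langle xQy\zeta_k,\zeta_k\rangle}=\sum_{k\neq0}\abs{\langle x_ky_{-k}\zeta_k,\zeta_k\rangle}\leq\norm x_1\norm y_1.
\]
Hence any finite number of the diagonal entries $\langle E(Q)\zeta_k,\zeta_k\rangle$ have a sum of modulus at most $C$. As $E(Q)$ is a scalar, it is zero. Likewise, the Cauchy--Schwarz inequality in $n$ gives
\begin{align*}
\sum_n\abs{\langle x(1-Q)ye_n,e_n\rangle}&\leq\sum_{k\neq0}\sum_n\abs{\langle e_n,y_k^\ast\zeta_k\rangle}\,\abs{\langle x_{-k}\zeta_k,e_n\rangle}\\
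&\leq\norm x_1\norm y_1,
\end{align*}
so $E(1-Q)=0$. This contradicts $E(1)=1$.
\end{proof}

\end{document}
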